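\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\T}{{\rm T}}

\begin{document}

\title{Frobenius generators and uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety in characteristic $p>0$ is $F$-thick if some Frobenius direct
image $F^e_*\sO$ generates its bounded derived category. Ballard,
Iyengar, Lank, Mukhopadhyay and Pollitz raised the problem of deciding
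which varieties are $F$-thick. We solve it for almost all reductions of
every non-uniruled complex projective manifold: on such a reduction, no
$F^e_*\sL$ with $\sL$ a line bundle is a generator
(Theorem \ref{main}). In every positive characteristic, we show that a
smooth $F$-thick complete intersection of dimension at least three is
Fano (Corollary \ref{ci}).
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\ge 1$ in
characteristic $p>0$, with absolute Frobenius morphism $F$. An object
of $D^b(X)=D^b({\rm coh}\,X)$ is a \emph{generator} if it lies in no
proper thick subcategory. Ballard, Iyengar, Lank, Mukhopadhyay and
Pollitz proved that
$$F^e_*\sO_X\oplus F^e_*\sL\oplus\cdots\oplus F^e_*\sL^{\otimes n}$$
is a generator when $\sL$ is very ample, and that this remains true on
singular varieties for large $e$ (cf. \cite[Corollary C]{BILMP}). They
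asked when the first summand suffices, and called $X$
\emph{$F$-thick} if $F^e_*\sO_X$ is a generator for some $e\ge1$. This
condition is needed, in particular, for $F^e_*\sO_X$ to be a tilting
bundle.

Projective spaces and blow-ups of the plane in at most four general
points are $F$-thick. On the other hand, curves of positive genus,
ruled surfaces over them, and abelian varieties are not (cf.
\cite[Section 4]{BILMP}). The main result of this paper is an
obstruction valid in every dimension:
\begin{quote}
\emph{A complex projective manifold whose reductions modulo $p$ are
$F$-thick for a Zariski dense set of primes is uniruled.}
\end{quote}
It follows that such a manifold is Fano if it has Picard number one,
rational if it is a surface, and rationally connected if its
anticanonical class is nef (Corollary \ref{final}). The proof does not
use minimal models or abundance.

For curves, the obstruction is that a semistable bundle is never a
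generator, while $F_*$ preserves semistability in genus at least two by
Mehta--Pauly \cite{MP} and Sun \cite{S1}. In higher dimension,
$F^{e*}F^e_*\sL$ has a canonical filtration whose quotients are twists
of the truncated symmetric powers of $\Omega_X$. For $e=1$ it is due to
Joshi--Ramanan--Xia--Yu \cite{JRXY} on curves and to Sun \cite{S1} in
general. Sun bounds the slope of a subsheaf of a direct image by
comparing, through the canonical connection, the ranks of its graded
pieces; see \cite{S1}, and \cite{S2} for the case where the quotients
are semistable. We apply this technique to each $p$-adic digit of each
exponent of a monomial. It shows that $F^e_*\sL$ is semistable as soon
as no Frobenius pull-back of $\Omega_X$ has a quotient of negative
degree (Lemma \ref{ss}).

On a non-uniruled complex manifold, the quotients of the cotangent
bundle have degree $\ge 0$. Strict inequality survives reduction modulo
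large primes, together with all Frobenius pull-backs. The difficulty is
the case of equality, since a semistable bundle of degree zero can be
destabilized by Frobenius for infinitely many primes \cite{Br}. In that
case we use the structure of foliations with trivial canonical class
\cite{LPT,PT,HP,DPPT} to find a finite map to $X$ from an abelian,
Calabi--Yau or symplectic manifold, and we test generation on that
manifold. The last two cases rest on a recent theorem of Langer
\cite{L2}. Semistability of the cotangent bundle was used in a related
way by Mallory \cite{Ma}, to rule out finite $F$-representation type.

We do not classify all $F$-thick varieties. Uniruledness is not
sufficient, and neither is the existence of a full exceptional
collection (Example \ref{nine}). We also do not know whether every
smooth $F$-thick variety in a fixed characteristic is uniruled. For
singular varieties this is false (Example \ref{sing}).

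\section{The case of fixed characteristic}

In this section $k$ is an algebraically closed field of characteristic
$p>0$, and $X$ is a smooth projective variety over $k$ of dimension
$n\ge 1$. We fix a line bundle $\sL$ on $X$ and $q=p^e$ with $e\ge1$.
Degrees and slopes are taken with respect to an ample divisor $H$, and
semistable means slope semistable. A torsion free sheaf is
\emph{strongly semistable} if all its Frobenius pull-backs are
semistable. We use three standard facts.
\begin{itemize}
\item[(a)] A semistable bundle remains semistable on a general complete
intersection curve of suitable large degree \cite{MR}.
\item[(b)] A tensor product of strongly semistable sheaves is strongly
semistable modulo torsion (\cite{RR}, \cite[Theorem 6.1]{L1}).
\item[(c)] For a torsion free sheaf $E$ and $m\gg0$, the
Harder--Narasimhan quotients of $F^{m*}E$ are strongly semistable
\cite[Theorem 2.7]{L1}.
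\end{itemize}

\begin{lem}\label{obs}
Let $E$ be a vector bundle on $X$, and let $g:Y\to X$ be a finite
morphism from a smooth polarized projective variety of positive
dimension. If $g^*E$ is semistable, then $E$ is not a generator of
$D^b(X)$.
\end{lem}

\begin{proof}
By (a), there is a finite morphism $h:C\to X$ from a smooth projective
curve such that $h^*E$ is semistable, say of slope $\mu$. The
semistable bundles of slope $\mu$ on $C$, together with $0$, are closed
under kernels, cokernels and extensions in ${\rm coh}\,C$. Hence the
objects $A\in D^b(X)$ for which all cohomology sheaves of $Lh^*A$ are
of this kind form a thick subcategory. It contains $E$, and it contains
at most one of the line bundles $\sO_X(mH)$.
\end{proof}

For a vector bundle or a vector space $E$, put
$$\T(E)=\bigoplus_{\ell\ge0}\T^\ell(E)=\Sym(E)/(u^q\mid u\in E).$$
The bundle $\T^\ell(E)$ is a quotient of $E^{\otimes\ell}$ associated
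with a homogeneous representation of degree $\ell$ of the general
linear group. So it has slope $\ell\mu(E)$ when it is nonzero. A
torsion free quotient of a semistable sheaf with the same slope is
semistable. Thus, by (b), if $E_1,\ldots,E_s$ are strongly semistable,
then
\begin{equation}\label{pieces}
\T^{\lambda_1}(E_1)\otimes\cdots\otimes\T^{\lambda_s}(E_s)
\ \text{ is zero or semistable of slope }\sum_j\lambda_j\mu(E_j).
\end{equation}
For torsion free $E_j$ this is read on the open set where they are
locally free, whose complement has codimension at least two.

Let $E$ be a vector space with basis $y_1,\ldots,y_n$ over a field of
characteristic $p$. Then $\T(E)$ has the basis $y^b$, where
$b\in\{0,\ldots,q-1\}^n$. For $a$ in the same range define
$$\partial_a(y^b)=\binom{b}{a}y^{b-a},\qquad
\binom ba=\prod_i\binom{b_i}{a_i}.$$

\begin{defn}
A subspace $G\subset\T(E)$ is \emph{translation stable} if
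$\partial_a(G)\subset G$ for all $a\in\{0,\ldots,q-1\}^n$.
\end{defn}

Equivalently, $\Delta(G)\subset G\otimes\T(E)$, where $\Delta$ is the
algebra map with $\Delta(u)=u\otimes1+1\otimes u$ for $u\in E$. The
condition is therefore independent of the basis, and it is preserved by
extension of the field.

\begin{lem}\label{filt}
The bundle $V=F^{e*}F^e_*\sL$ has a filtration by subbundles
$V=V_0\supset V_1\supset\cdots\supset V_{n(q-1)+1}=0$ with the following
properties.
\begin{itemize}
\item[(i)] $V_\ell/V_{\ell+1}\cong\sL\otimes\T^\ell(\Omega_X)$.
\item[(ii)] For a subsheaf $\sE\subset F^e_*\sL$, define
$\sG=\bigoplus_\ell\sG^\ell\subset\T(\Omega_X)$ by
$$\sL\otimes\sG^\ell=
(F^{e*}\sE\cap V_\ell)/(F^{e*}\sE\cap V_{\ell+1}).$$
Then the generic fibre of $\sG$ is translation stable.
\end{itemize}
\end{lem}

\begin{proof}
We have $V=\sO_X\otimes_{\sO_X^q}\sL$, with $\sO_X$ acting on the left
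factor. It is an invertible module over
$P=\sO_X\otimes_{\sO_X^q}\sO_X$. Let $I$ be the kernel of the
multiplication $P\to\sO_X$, and set $V_\ell=I^\ell V$. If
$x_1,\ldots,x_n$ are local \'etale coordinates and
$y_i=1\otimes x_i-x_i\otimes1$, then
$$P=\sO_X[y_1,\ldots,y_n]/(y_1^q,\ldots,y_n^q),$$
and $y_i$ corresponds to ${\rm d}x_i$ under $I/I^2=\Omega_X$. This
gives (i).

For $a\in\{0,\ldots,q-1\}^n$, the Hasse derivative $D_a$ in the
coordinates $x_i$ is $\sO_X^q$-linear. Hence $D_a\otimes1$ acts on $V$
and preserves $F^{e*}\sE=\sO_X\otimes_{\sO_X^q}\sE$. If $\sigma$ is a
local generator of $\sL$ and $f\in\sO_X$, then
$$(D_a\otimes1)\bigl(f\,y^b(1\otimes\sigma)\bigr)
=\sum_{c\le a}(-1)^{|c|}\binom bc D_{a-c}(f)\,y^{b-c}(1\otimes\sigma).$$
Thus $D_a\otimes1$ maps $V_\ell$ to $V_{\ell-|a|}$ for $\ell\ge|a|$,
and it induces $(-1)^{|a|}\partial_a$ on the graded pieces. This
gives (ii).
\end{proof}

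\begin{lem}\label{digits}
Let $G\subset\T(E)$ be translation stable. Fix a total order on
${\mathbb Z}^n$ compatible with addition, and let $\Sigma$ be the set
of largest exponents of the nonzero elements of $G$. Then
$|\Sigma|=\dim G$ and
\begin{equation}\label{mean}
\sum_{b\in\Sigma}b_i\le\frac{q-1}{2}\dim G\qquad(1\le i\le n).
\end{equation}
\end{lem}

\begin{proof}
The first assertion is Gaussian elimination. Write
$b_i=\sum_{u<e}b_{iu}p^u$ with $0\le b_{iu}<p$. Fix $i$ and $u$, and
let $a$ be $p^u$ times the $i$-th unit vector. By Lucas' theorem,
$\binom ba\equiv b_{iu}\pmod p$. So if $b$ is the largest exponent of
$\gamma\in G$ and $b_{iu}>0$, then $b-a$ is the largest exponent of
$\partial_a\gamma\in G$.

Now divide $\Sigma$ into classes of elements which agree in all digits
other than $b_{iu}$. In each class the values of $b_{iu}$ form an
interval $\{0,\ldots,c\}$ with $c\le p-1$. Therefore the mean of
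$b_{iu}$ over $\Sigma$ is at most $(p-1)/2$. Multiplying by $p^u$ and
summing over $u$, we get \eqref{mean}.
\end{proof}

\begin{lem}\label{ss}
Assume that no $F^{m*}\Omega_X$, $m\ge0$, has a torsion free quotient
of negative degree. Then $F^e_*\sL$ is semistable.
\end{lem}

\begin{proof}
Let $\sE\subset F^e_*\sL$ have rank $r>0$, and let $\sG$ be as in
Lemma \ref{filt}. Then $\sG$ has rank $r$, and
$$q\mu(\sE)=\deg\sL+\mu(\sG),\qquad
q\mu(F^e_*\sL)=\deg\sL+\frac{q-1}2\deg\Omega_X.$$
The second formula holds because the mean degree of the monomials $y^b$
is $n(q-1)/2$. It is thus enough to show that
\begin{equation}\label{goal}
\deg\sG\le\frac{r(q-1)}2\deg\Omega_X.
\end{equation}

By (c), choose $m$ such that the Harder--Narasimhan filtration
$$0=E_0\subset E_1\subset\cdots\subset E_s=E=F^{m*}\Omega_X$$
has strongly semistable quotients $Q_j=E_j/E_{j-1}$. By assumption,
their slopes $\mu_j$ are nonnegative. We work on the open set where all
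$Q_j$ are locally free. The generic fibre $G$ of
$F^{m*}\sG\subset\T(E)$ is translation stable.

Take a local frame $y_1,\ldots,y_n$ of $E$ adapted to the filtration,
and let $j(i)$ be the least $j$ with $y_i\in E_j$. Define the
\emph{type} of $y^b$ to be $\lambda=(\lambda_s,\ldots,\lambda_1)$,
where $\lambda_j=\sum_{j(i)=j}b_i$, and order the types
lexicographically. A change of adapted frame turns a monomial into a
combination of monomials of the same or smaller type. So the monomials
of type $\le\lambda$ span a well defined subbundle $\T_{\le\lambda}$ of
$\T(E)$, and
$$\T_{\le\lambda}/\T_{<\lambda}\cong
\T^{\lambda_1}(Q_1)\otimes\cdots\otimes\T^{\lambda_s}(Q_s).$$

Order the exponents first by type and then lexicographically, and let
$\Sigma$ be the set of largest exponents of $G$. The image of
$F^{m*}\sG\cap\T_{\le\lambda}$ in $\T_{\le\lambda}/\T_{<\lambda}$ has
rank equal to the number of elements of $\Sigma$ of type $\lambda$. By
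\eqref{pieces}, its slope is at most $\sum_j\lambda_j\mu_j$. Adding up,
and using \eqref{mean} and $\mu_j\ge0$, we obtain
$$p^m\deg\sG\le\sum_{i=1}^n\mu_{j(i)}\sum_{b\in\Sigma}b_i
\le\frac{r(q-1)}2\sum_{i=1}^n\mu_{j(i)}
=\frac{r(q-1)}2\,p^m\deg\Omega_X,$$
which is \eqref{goal}.
\end{proof}

\begin{thm}\label{crit}
Assume one of the following conditions.
\begin{itemize}
\item[(i)] For some polarization of $X$, no $F^{m*}\Omega_X$ has a
torsion free quotient of negative degree.
\item[(ii)] There is a finite morphism $g:Y\to X$ from a smooth
polarized projective variety of positive dimension such that
$g^*\Omega_X$ is strongly semistable of degree zero.
\end{itemize}
Then $F^e_*\sL$ is not a generator of $D^b(X)$ for any line bundle
$\sL$ and any $e\ge1$. In particular, $X$ is not $F$-thick.
\end{thm}

\begin{proof}
Case (i) follows from Lemmas \ref{ss} and \ref{obs}. In case (ii), the
bundle $F_Y^{e*}g^*F^e_*\sL=g^*V$ is filtered with quotients
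$g^*\sL\otimes\T^\ell(g^*\Omega_X)$. By \eqref{pieces}, these are all
semistable of slope $\deg g^*\sL$. So $g^*V$ is semistable, hence so is
$g^*F^e_*\sL$, and Lemma \ref{obs} applies.
\end{proof}

The vanishing argument in the next proof is of the kind used by Noma
\cite{No} for Frobenius pull-backs of tangent bundles.

\begin{cor}\label{ci}
Let $X\subset{\mathbb P}={\mathbb P}^N_k$ be a smooth complete
intersection of dimension $n\ge3$. If some $F^e_*\sL$ is a generator of
$D^b(X)$, then $X$ is Fano.
\end{cor}

\begin{proof}
Suppose that $\deg\Omega_X\ge0$. We check condition (i) of Theorem
\ref{crit}. Restrict to $X$ the Koszul resolution
$$0\to\Omega^j_{\mathbb P}\to\sO(-j)^{\oplus\binom{N+1}j}\to\cdots\to
\sO(-1)^{\oplus(N+1)}\to\sO\to0,$$
apply $F^{m*}$, and twist by $\sO_X(-t)$. A negative line bundle on $X$
of the form $\sO_X(-t')$ has no cohomology in degrees less than $n$.
Therefore
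\begin{equation}\label{van}
H^a\bigl(X,F^{m*}(\Omega^j_{\mathbb P}|_X)(-t)\bigr)=0
\qquad(a<n,\ t>0).
\end{equation}
The conormal sequence gives a left resolution of $\Omega^i_X$ whose
$a$-th term is
$\Gamma^a(N_{X/\mathbb P}^\vee)\otimes\Omega_{\mathbb P}^{i-a}|_X$, for
$0\le a\le i$. The divided power $\Gamma^a(N_{X/\mathbb P}^\vee)$ is a
sum of line bundles $\sO_X(-d)$ with $d\ge0$. So \eqref{van} gives
$$H^0\bigl(X,F^{m*}(\Omega_X^i)(-t)\bigr)=0\qquad(i<n,\ t>0).$$
By the Grothendieck--Lefschetz theorem, ${\rm Pic}\,X$ is generated by
$\sO_X(1)$. Taking determinants, we see that every subsheaf of
$F^{m*}\Omega_X$ of rank less than $n$ has degree $\le0$. Hence every
torsion free quotient has degree $\ge0$.
\end{proof}

Part (i) of the following lemma is the argument used for ruled surfaces
in \cite[Theorem 4.12]{BILMP}.

\begin{lem}\label{transfer}
Let $X$ be $F$-thick, and let $Z$, $X'$ be smooth projective varieties.
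\begin{itemize}
\item[(i)] If $f:X\to Z$ satisfies $Rf_*\sO_X=\sO_Z$, then $Z$ is
$F$-thick.
\item[(ii)] If $\pi:X'\to X$ is finite \'etale, then $X'$ is $F$-thick.
\end{itemize}
\end{lem}

\begin{proof}
For (i), we have $Rf_*F^e_*\sO_X=F^e_*\sO_Z$, and $A\cong Rf_*Lf^*A$
for all $A\in D^b(Z)$. For (ii), we have
$\pi^*F^e_*\sO_X=F^e_*\sO_{X'}$. Every $A\in D^b(X')$ is a direct
summand of $\pi^*\pi_*A$, since the diagonal is a connected component
of $X'\times_XX'$.
\end{proof}

\begin{exa}\label{nine}
Let $X$ be the blow-up of ${\mathbb P}^2$ in nine distinct points of a
smooth cubic, and let $Y$ be the strict transform of the cubic. Then
$\Omega_X|_Y$ is an extension of two line bundles of degree zero, so
$X$ is not $F$-thick by Theorem \ref{crit} (ii). By Lemma
\ref{transfer} (i), the blow-up of ${\mathbb P}^2$ in $r\ge9$ general
points is not $F$-thick in any characteristic, although it has a full
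exceptional collection.
\end{exa}

\begin{exa}\label{sing}
Let $M$ be a very ample line bundle on an abelian variety $A$ of
dimension $n$. Take $q=p^e>n$ and a section $s$ of $M^{\otimes q}$ with
reduced divisor. Let $g:W\to A$ be the cover $z^q=s$. Then $W$ is an
integral projective variety without rational curves. Since
$\sO_W^q\subset\sO_A$, we can write $F_W^e=\pi\circ g$ with
$\pi:A\to W$ finite, and
$$F^e_*\sO_W=\pi_*\bigl(\sO_A\oplus M^{-1}\oplus\cdots\oplus
M^{-(q-1)}\bigr).$$
The sum in brackets generates $D^b(A)$ by \cite[Theorem 4]{Or}. Thus
the thick subcategory generated by $F^e_*\sO_W$ contains $\pi_*D^b(A)$,
and hence $F^{e'}_*D^b(W)$ for all $e'\ge e$. By
\cite[Corollary C]{BILMP} it is all of $D^b(W)$. So $W$ is $F$-thick.
\end{exa}

\section{Reductions of complex varieties}

From now on $X$ is a complex projective manifold of dimension $n\ge1$.
Chern classes are taken in real cohomology.

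\begin{defn}
Choose a finitely generated subring $R\subset{\mathbb C}$ and a smooth
projective model of $X$ over $R$. For a closed point $s\in\Spec R$, the
\emph{reduction} $X_s$ is the fibre over an algebraic closure of the
residue field of $s$. A property holds for \emph{almost all reductions}
if it holds for all closed points of a nonempty open subset of
$\Spec R$.
\end{defn}

By Chevalley's theorem, this notion does not depend on the model. So we
may enlarge $R$ until any finite collection of varieties, morphisms and
bundles is defined over it.

Assume that $X$ is not uniruled. Equivalently, $K_X$ is
pseudoeffective \cite{BDPP}, and the same then holds for all finite
\'etale covers of $X$. We need the following results on such $X$.
\begin{itemize}
\item[(A)] Every torsion free quotient of $\Omega_X$ has
pseudoeffective determinant \cite[Theorem 1.2]{CP}. Hence, for any
polarization, a saturated subsheaf $\sF\subset T_X$ has degree $\le0$,
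with equality only if $c_1(\sF)=0$.
\item[(B)] A saturated subsheaf $\sF\subset T_X$ with $c_1(\sF)=0$ is a
regular foliation, that is, an involutive subbundle
(\cite[Section 5]{LPT}; see also \cite[Section 3]{DPPT}). If its leaves
are algebraic, then a finite \'etale cover of $X$ is a product
$Y_0\times Z$ on which $\sF$ is the pull-back of $T_{Y_0}$
\cite[Theorem 5.8]{LPT}.
\item[(C)] A regular foliation with $c_1=0$ and $c_2\ne0$ which is
stable on every finite \'etale cover has algebraic leaves
\cite[Theorem 1.4]{HP}.
\item[(D)] Let $\sF$ be a regular foliation which is hermitian flat as
a vector bundle. Then the Zariski closure of any leaf is a finite
\'etale quotient of an equivariant compactification of a commutative
complex Lie group, and $\sF$ is induced there by a subgroup
(\cite{PT}, \cite[Theorem 1.1]{DPPT}).
\end{itemize}
We also need Langer's theorem, in the form stated as a corollary in the
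introduction of \cite{L2}.
\begin{itemize}
\item[(E)] Let $Y$ be a simply connected polarized complex projective
manifold of dimension at least two. Let $E$ be a vector bundle of rank
at least two on $Y$ such that $\Sym^2E$ is stable. Then almost all
reductions of $E$ are strongly semistable.
\end{itemize}

\begin{lem}\label{flat}
Let $X$ be non-uniruled, and let $0\ne\sF\subset T_X$ be a hermitian
flat regular foliation. Then there is a finite morphism $g:Y\to X$ from
an abelian variety of positive dimension such that $g^*\Omega_X$ is an
iterated extension of line bundles in ${\rm Pic}^0(Y)$.
\end{lem}

\begin{proof}
Choose a point of $X$ which lies on no rational curve. Let $g:Y\to X$
be the equivariant compactification given by (D) for the leaf through
this point. Then $Y$ is projective. It is not uniruled, because every
point of a uniruled projective variety lies on a rational curve.

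We claim that $Y$ is an abelian variety. On an equivariant resolution
of $Y$, the wedge product of a basis of the Lie algebra is an
anticanonical section which vanishes exactly outside the open orbit.
The canonical class is pseudoeffective, so this section has no zeros.
Hence the open orbit is compact, which proves the claim.

By (D), $g^*\sF\subset T_Y$ is the trivial subbundle spanned by the Lie
algebra of a connected subgroup $\Gamma\subset Y$. As $g(Y)$ is the
closure of a leaf, $\Gamma$ is Zariski dense in $Y$. The Bott
connection on $T_X/\sF$ gives a holomorphic partial connection on
$N=g^*(T_X/\sF)$ along $g^*\sF$. So the invariant vector fields tangent
to $\Gamma$ lift to $N$. Their flows give isomorphisms $t_a^*N\cong N$
for all $a\in\Gamma$, where $t_a$ is the translation by $a$. The set of
all $a\in Y$ with $t_a^*N\cong N$ is a constructible subgroup, hence
closed, hence equal to $Y$. A translation invariant bundle on an
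abelian variety is an iterated extension of line bundles in
${\rm Pic}^0(Y)$ \cite[Theorem 4.17]{Mu}. Since $g^*\sF$ is trivial,
the same holds for $g^*T_X$ and for its dual.
\end{proof}

\begin{lem}\label{cases}
Let $X$ be non-uniruled and polarized. Then one of the following holds.
\begin{itemize}
\item[(i)] Every nonzero torsion free quotient of $\Omega_X$ has
positive degree.
\item[(ii)] There is a finite morphism $g:Y\to X$ from an abelian
variety of positive dimension such that $g^*\Omega_X$ is an iterated
extension of line bundles in ${\rm Pic}^0(Y)$.
\item[(iii)] There is a finite morphism $g:Y\to X$ from a simply
connected irreducible Calabi--Yau or irreducible symplectic manifold of
dimension $d\ge2$ such that
$g^*\Omega_X\cong\Omega_Y\oplus\sO_Y^{\oplus(n-d)}$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that (i) fails. By (A), $T_X$ has a nonzero saturated subsheaf
with $c_1=0$. Among all such subsheaves on all connected finite \'etale
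covers of $X$, choose one of least rank, say $\sF\subset T_{X'}$. If
(ii) or (iii) holds for $X'$, then it holds for $X$. So we may assume
$X'=X$.

By (B), $\sF$ is a regular foliation. By (A) and the minimality of its
rank, its pull-back to any connected finite \'etale cover is stable for
every polarization. If $c_2(\sF)=0$, then $\sF$ is hermitian flat by
\cite{UY}, and Lemma \ref{flat} gives (ii).

If $c_2(\sF)\ne0$, then $\sF$ has algebraic leaves by (C). By (B), a
finite \'etale cover of $X$ has a factor $Y_0$ of positive dimension
with $c_1(Y_0)=0$. By the Beauville--Bogomolov decomposition \cite{Be},
a further cover is a product $Y\times Z$, where $Y$ has positive
dimension and is abelian, irreducible Calabi--Yau or irreducible
symplectic. The map $Y\times\{z\}\to X$ satisfies (ii) or (iii).
\end{proof}

\begin{thm}\label{main}
Let $X$ be a complex projective manifold of positive dimension which is
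not uniruled. Then, for almost all reductions $X_s$, the bundle
$F^e_*\sL$ is not a generator of $D^b(X_s)$ for any line bundle $\sL$
on $X_s$ and any $e\ge1$. In particular, almost all reductions of $X$
fail to be $F$-thick.
\end{thm}

\begin{proof}
The conditions of Theorem \ref{crit} involve neither $\sL$ nor $e$, so
it is enough to check that almost all $X_s$ satisfy one of them. Fix an
ample divisor $H$. We follow the three cases of Lemma \ref{cases}.

In case (i), apply the restriction theorem \cite{MR} to the
Harder--Narasimhan quotients of $\Omega_X$. This gives a smooth curve
$C$, cut out by $n-1$ members of a very ample system $|aH|$, such that
all nonzero quotient bundles of $\Omega_X|_C$ have positive degree.
(When $n=1$, take $C=X$.) In characteristic zero this means that
$\Omega_X|_C$ is ample \cite{Ha}. Ampleness is an open condition in
proper families. Hence $\Omega_{X_s}|_{C_s}$ is ample for almost all
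$s$. For such $s$, by openness again, $\Omega_{X_s}$ is ample on the
general curve $C'$ cut out by $n-1$ members of $|aH_s|$.

Let $Q$ be a nonzero torsion free quotient of $F^{m*}\Omega_{X_s}$. For
general $C'$, the restriction $Q|_{C'}$ is a quotient bundle of the
ample bundle $F^{m*}(\Omega_{X_s}|_{C'})$. Thus $\deg Q>0$, and $X_s$
satisfies condition (i) of Theorem \ref{crit}.

In case (ii), take models of $g$ and of the filtration of
$g^*\Omega_X$. For almost all $s$, the bundle $g_s^*\Omega_{X_s}$ is an
iterated extension of line bundles of degree zero, and so are its
Frobenius pull-backs. It is therefore strongly semistable of degree
zero, and condition (ii) of Theorem \ref{crit} holds.

In case (iii), the Ricci flat K\"ahler metric on $Y$ in the class
$g^*H$ has holonomy ${\rm SU}(d)$ or ${\rm Sp}(d/2)$. Either group acts
irreducibly on $\Sym^2{\mathbb C}^d$. So $\Sym^2\Omega_Y$ has an
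irreducible Hermite--Einstein connection, and it is stable. By (E),
$\Omega_{Y_s}$ is strongly semistable for almost all $s$. It has degree
zero, so
$$g_s^*\Omega_{X_s}\cong\Omega_{Y_s}\oplus\sO_{Y_s}^{\oplus(n-d)}$$
is strongly semistable of degree zero. Again condition (ii) of Theorem
\ref{crit} holds.
\end{proof}

\begin{cor}\label{final}
Let $X$ be a complex projective manifold of positive dimension such
that $X_s$ is $F$-thick for a Zariski dense set of closed points $s$.
\begin{itemize}
\item[(i)] $X$ is uniruled. If its Picard number is one, it is Fano.
\item[(ii)] Let $X'\to X$ be a connected finite \'etale cover, and let
$f:X'\to Z$ be a morphism onto a projective manifold of positive
dimension whose general fibre is rationally connected. Then $Z$ is
uniruled.
\item[(iii)] If $X$ is a surface, it is rational.
\item[(iv)] If $-K_X$ is nef, then $X$ is rationally connected.
\end{itemize}
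\end{cor}

\begin{proof}
(i) follows from Theorem \ref{main}.

In (ii), we have $Rf_*\sO_{X'}=\sO_Z$ by \cite[Theorem 7.1]{Ko}. By
generic flatness and base change, this holds for almost all reductions.
By Lemma \ref{transfer}, $Z_s$ is $F$-thick for a dense set of $s$, and
(i) applies to $Z$.

A uniruled surface which is not rational has a morphism onto a curve of
positive genus with general fibre ${\mathbb P}^1$. So (ii) implies
(iii).

If $-K_X$ is nef, then by \cite{CH} a finite \'etale cover $X'$ of $X$
has a fibration with rationally connected fibres over a projective
manifold $Z$ with $c_1(Z)=0$. By (ii), $Z$ is a point. Hence $X'$ is
rationally connected, and so is $X$.
\end{proof}

\end{document}
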